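# The Mikheyev-Smirnov-Wolfenstein Matter Potential beyond the One-loop Level in the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the one-loop Standard Model (SM) calculation of the Mikheyev-Smirnov-Wolfenstein (MSW) matter potential to higher orders. First, we determine the form of the potential in a neutral, unpolarized medium to all orders in the SM couplings, at leading power in $1/m_W^2$. The charged-current potential equals $\sqrt2G_\mu N_e$ with no radiative correction, so the 2% shift used in recent oscillation studies is absent. The neutral-current potential is fixed by two short-distance constants. Second, we calculate the leading flavor-dependent power correction, the $\nu_\tau$–$\nu_\mu$ potential, which has so far been known only for free quarks. We express it through moments of neutrino structure functions, to all orders in QCD, and evaluate its short-distance part through ${\cal O}(\alpha_s^3)$. Perturbative QCD lowers it by 5.2%. With an estimate of the long-distance part the reduction is about 7%, and the ratio to the charged-current potential in isoscalar matter becomes $(4.96\pm0.14)\times10^{-5}$.

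## 1 Introduction

Coherent forward scattering in matter shifts the energy of a neutrino by a flavor-dependent amount [1]. For neutral matter, the tree-level charged-current (CC) and neutral-current (NC) potentials are

$$
{\cal V}_{\rm CC}=\sqrt2G_\mu N_e\;,\qquad {\cal V}_{\rm NC}=-\frac{G_\mu}{\sqrt2}N_n\;, \tag{1.1}
$$

where $G_\mu$ is the muon decay constant and $N_f$ is the net number density of $f$.

Huang and Zhou [2] calculated both potentials at one loop in the on-shell scheme and reported corrections of 5.8% and 8.2%, respectively. Relative to $G_\mu$, their CC correction is 2.0%, and this value has been applied to long-baseline experiments and non-standard interactions [3]. On the other hand, Botella, Lim and Marciano [4] had found that the ${\cal O}(\alpha)$ corrections to ${\cal V}_{\rm CC}$ cancel when $G_\mu$ is used. The effective couplings of Hill and Tomalak [5] have the same property.

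The charged-lepton masses also split the potentials of $\nu_\tau$ and $\nu_\mu$. The one-loop result [2, 4, 6] is

$$
{\cal V}_\tau-{\cal V}_\mu=\frac{G_\mu^2m_\tau^2}{4\pi^2}\left[6N_B\left(\ln\frac{m_W^2}{m_\tau^2}-1\right)+2N_n\right]\;, \tag{1.2}
$$

with $N_B=N_p+N_n$ and $m_\mu$ neglected. This splitting affects the flavor conversion of supernova neutrinos [7]. Fiorillo and Raffelt [8] recently obtained its energy dependence from a subtracted dispersion relation, keeping Eq. (1.2) as the value at zero energy.

There are two reasons to go beyond one loop. The disagreement about ${\cal V}_{\rm CC}$ is as large as the density uncertainty for DUNE [3], and should be settled independently of any particular set of diagrams. Moreover, Eq. (1.2) treats quarks as free, although its logarithm extends down to the GeV scale. To our knowledge, its QCD corrections have not been calculated.

In this work we address both points. Our main results are the all-order potential in Eq. (2.4), the formulas (3.7) and (3.10) for ${\cal V}_\tau-{\cal V}_\mu$, which hold to all orders in QCD, and their evaluation through four loops in Eq. (5.1). The method for the box diagrams comes from the theory of beta decay, where current algebra, sum rules and Nachtmann moments are used for the $\gamma W$ box [9, 10]. The ${\cal O}(\alpha_s)$ correction to the $WW$ box with massless leptons is known [11] and provides a check.

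In Sec. 2 we derive the all-order form of the potential. The NC and CC potentials are treated in Secs. 3 and 4, and numbers are given in Sec. 5. In Sec. 6 we rederive the dominant box contribution from cross sections. We summarize in Sec. 7 and collect technical steps in Appendix A.

## 2 Strategy for Higher-order Calculations

We consider a homogeneous, stationary and electrically neutral medium with four-velocity $v^\mu=(1,\mathbf 0)$. It is invariant under rotations and reflections, contains no neutrinos, and carries no net strangeness or heavy-quark number. We define $N_p$ and $N_n$ by $N_u=2N_p+N_n$ and $N_d=N_p+2N_n$.

In this section the strong and electromagnetic interactions in the medium are arbitrary. We require only that its energy scales and the neutrino energy $E$ lie far below $m_W$. The argument rests on the usual factorization into Wilson coefficients and low-energy matrix elements.

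### 2.1 Effective Hamiltonian and Matter Potentials

Integrate out $W$, $Z$, $h$ and $t$. At order $1/m_W^2$, the lepton-number-conserving operators with two left-handed neutrinos can all be written as [5, 12]

$$
{\cal H}_{\rm eff}=\sum_{\alpha,\beta}\overline{\nu_\alpha}\gamma_\mu P_{\rm L}\nu_\beta\;{\cal J}^\mu_{\alpha\beta}\;, \tag{2.1}
$$

where ${\cal J}^\mu_{\alpha\beta}$ is a combination of vector and axial-vector currents of the charged fermions. The charge-radius operator, which contains $\partial_\nu F^{\mu\nu}$, has been traded for the electromagnetic current by a field redefinition. Semileptonic CC operators contain a single neutrino and contribute to forward scattering only at order $1/m_W^4$.

Neutrinos have no QED or QCD interactions, so the neutrino bilinear in Eq. (2.1) acts as an external source. The potential is therefore

$$
{\cal V}_\alpha=\langle{\cal J}^0_{\alpha\alpha}\rangle\;, \tag{2.2}
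$$

with the expectation value taken in full QED and QCD. Antineutrinos have the opposite sign.

### 2.2 Lepton Flavor Symmetry

In a mass-independent scheme, the leading-power Wilson coefficients are those of the SM with vanishing lepton Yukawa couplings. That theory has an exact ${\rm SU}(3)_{\rm L}\times{\rm SU}(3)_{\rm R}$ lepton flavor symmetry, under which $\nu_{\alpha\rm L}$ and $\ell_{\alpha\rm L}$ are both ${\rm SU}(3)_{\rm L}$ triplets.

The neutrino bilinear is a singlet plus an octet. The only octet current of charged fermions is the traceless part of $\overline{\ell_\beta}\gamma^\mu P_{\rm L}\ell_\alpha$. Hence, at every loop order,

$$
{\cal J}^\mu_{\alpha\beta}=\delta_{\alpha\beta}{\cal J}_0^\mu+2\sqrt2\,G\;\overline{\ell_\beta}\gamma^\mu P_{\rm L}\ell_\alpha\;, \tag{2.3}
$$

with a single constant $G$ and a lepton-flavor singlet ${\cal J}_0$.

The octet is a Noether current of massless QED, and it has no gauge anomaly because its generators are traceless. Its Ward identity fixes the normalization of all eight components at once. Lepton masses break the symmetry softly and do not change this normalization.

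The $e$–$\mu$ component of Eq. (2.3) is the Fermi interaction for muon decay. By definition, $G_\mu$ is its coefficient, extracted from the lifetime after the QED and hadronic corrections to its matrix element have been included [13]. Thus $G=G_\mu$, up to ${\cal O}(m_\mu^2/m_W^2)$.

### 2.3 Average over the Medium

Three facts determine the average in Eq. (2.2).

- **Axial currents.** The time component is a pseudoscalar, so its average vanishes by reflection symmetry. This also holds for the anomalous singlet current.
- **Vector currents.** Each $\overline f\gamma^\mu f$ is conserved in QED and QCD, so $\langle\overline f\gamma^0f\rangle=N_f$ exactly. Renormalization can add a multiple of $\partial_\nu F^{\mu\nu}$ [14], whose average vanishes by homogeneity.
- **Flavor-changing currents.** They carry a conserved flavor charge and have no diagonal matrix elements.

Write the flavor-diagonal vector part of ${\cal J}_0^\mu$ as $\sqrt2G_\mu\sum_f\widehat c^{\,f}\,\overline f\gamma^\mu f$, where $\widehat c^{\,e}=\widehat c^{\,\mu}=\widehat c^{\,\tau}$. Neutrality gives $N_e+N_\mu+N_\tau=N_p$. We obtain

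$$
\boxed{\;{\cal V}_\alpha=\sqrt2G_\mu N_\alpha-\frac{G_\mu}{\sqrt2}\left(\rho_nN_n+\rho_pN_p\right)\;} \tag{2.4}
$$

for $\alpha=e,\mu,\tau$, where

$$
\rho_n=-2\left(\widehat c^{\,u}+2\widehat c^{\,d}\right)\;,\qquad \rho_p=-2\left(2\widehat c^{\,u}+\widehat c^{\,d}+\widehat c^{\,e}\right)\;. \tag{2.5}
$$

Equation (2.4) holds to all orders in the SM couplings, up to relative corrections of order $1/m_W^2$. At this accuracy, atomic and nuclear binding, plasma effects and temperature enter only through the net densities.

## 3 The Neutral-current Potential

### 3.1 Flavor-independent Contributions

Below the weak scale, the $\widehat c^{\,f}$ run only through the mixing with $\partial_\nu F^{\mu\nu}$. This shifts each of them in proportion to the electric charge $Q_f$, and such a shift cancels in Eq. (2.5). Thus $\rho_n$ and $\rho_p$ are scale-independent constants fixed at the weak scale. They are the same in every medium, and no hadronic matrix element enters them.

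The one-loop couplings in Table 3 of Ref. [5] correspond to $\widehat c^{\,u}=0.1948$, $\widehat c^{\,d}=-0.3533$ and $\widehat c^{\,e}=-0.0461$ at the scale $m_Z$. They give

$$
\rho_n\approx1.024\;,\qquad\rho_p\approx0.020\;. \tag{3.1}
$$

This agrees with the NC result of Ref. [2] once that result is normalized to $G_\mu$.

### 3.2 Vertex Contributions

We now take ordinary matter, with $N_e=N_p$ and $N_\mu=N_\tau=0$. By Eq. (2.4), ${\cal V}_\tau-{\cal V}_\mu$ vanishes at leading power to all orders. We calculate it at order $G_\mu^2$ for $E\to0$, keeping all gluon exchanges. We use the 't Hooft-Feynman gauge and five-flavor QCD, and drop terms of relative order $m_\tau^2/m_W^2$.

Flavor dependence requires a charged lepton attached to the neutrino line. This leaves the $\nu\nu Z$ vertex with its external-leg corrections, the $\nu\nu\gamma$ vertex and the $WW$ boxes. Boxes with Goldstone bosons carry an additional power of light-fermion masses over $m_W$ and are negligible.

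Gluons do not attach to the two vertices, so each multiplies the exact average of a current. The $\nu\nu\gamma$ vertex multiplies the charge density, which vanishes. For a charged lepton of mass $m$, the $\nu\nu Z$ vertex rescales the tree-level NC potential by [2, 4, 6]

$$
1+\frac{\sqrt2G_\mu m^2}{4\pi^2}(L-3)\;,\qquad L\equiv\ln\frac{m_W^2}{m^2}\;.
$$

Its contribution is therefore

$$
{\cal V}^{\rm vert}=\frac{G_\mu^2m^2}{4\pi^2}N_n(3-L)\;, \tag{3.2}
$$

with no QCD correction.

### 3.3 Box-diagram Contributions

Let $J^\mu=\sum_{i,j}V_{ij}\overline{u_i}\gamma^\mu(1-\gamma^5)d_j$, and define the vacuum-subtracted correlator

$$
{\cal T}^{\mu\nu}(q)={\rm i}\int{\rm d}^4x\,e^{{\rm i}qx}\langle{\rm T}\,J^{\mu\dagger}(x)J^\nu(0)\rangle\;. \tag{3.3}
$$

We write $\gamma^\mu(\gamma\cdot q)\gamma^\nu P_{\rm L}=(S+A)^{\mu\nu\sigma}\gamma_\sigma P_{\rm L}$. Here $S^{\mu\nu\sigma}=q^\mu g^{\nu\sigma}+q^\nu g^{\mu\sigma}-g^{\mu\nu}q^\sigma$, and $A$ is the antisymmetric Levi-Civita term. It satisfies $A^{\mu\nu\sigma}A_{\mu\nu}{}^{\lambda}=2(q^2g^{\sigma\lambda}-q^\sigma q^\lambda)$.

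At $E=0$ the internal lepton has momentum $-q$. By isotropy, only the component of the neutrino current along $v$ contributes. Second-order perturbation theory in the CC interaction gives

$$
{\cal V}^{\rm box}=2{\rm i}G_\mu^2\int\frac{{\rm d}^4q}{(2\pi)^4}\,\frac{D^2}{q^2-m^2}\,(S+A)_{\mu\nu\sigma}v^\sigma\,{\cal T}^{\mu\nu}\;,\qquad D\equiv\frac{m_W^2}{m_W^2-q^2}\;. \tag{3.4}
$$

We neglect the neutron–proton mass difference, so no singularity obstructs the Wick rotation. Set $q^2=-Q^2$ and $q\cdot v={\rm i}Qz$. The angular average is $\langle\cdots\rangle_z=(2/\pi)\int_{-1}^1{\rm d}z\sqrt{1-z^2}\,(\cdots)$, with $\langle z^2\rangle_z=1/4$. Then

$$
{\cal V}^{\rm box}=-\frac{G_\mu^2}{4\pi^2}\int_0^\infty{\rm d}Q^2\,\frac{Q^2D^2}{Q^2+m^2}\,\Phi(Q^2)\;,\qquad \Phi\equiv-\frac12\left\langle(S+A)_{\mu\nu\sigma}v^\sigma{\cal T}^{\mu\nu}\right\rangle_z\;. \tag{3.5}
$$

For free massless quarks,

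$$
{\cal T}^{\mu\nu}=-\frac{2}{q^2}\left[(N_d-N_u)S^{\mu\nu\sigma}+(N_u+N_d)A^{\mu\nu\sigma}\right]v_\sigma\;, \tag{3.6}
$$

and $\Phi=4N_d-N_u$. An electron acts as a free $d$ quark, so the electrons add $4N_e$ to $\Phi$.

Using $Q^2/(Q^2+m^2)=1-m^2/(Q^2+m^2)$ and adding Eq. (3.2), we find

$$
\boxed{\;
\begin{aligned}
{\cal V}_\tau-{\cal V}_\mu&=\frac{G_\mu^2}{4\pi^2}\left[m_\tau^2\,\Omega(m_\tau)-m_\mu^2\,\Omega(m_\mu)\right]\;,\\
\Omega(m)&=N_n(3-L)+\int_0^\infty{\rm d}Q^2\,w(Q^2)\left[4N_e+\Phi(Q^2)\right]\;,
\end{aligned}\;} \tag{3.7}
$$

where $w=D^2/(Q^2+m^2)$. Since $\int{\rm d}Q^2\,w=L-1$, free quarks reproduce Eq. (1.2).

It remains to determine $\Phi$ in QCD. The lepton tensor is odd in $q$, so only the odd part of ${\cal T}$ is needed. For massless quarks, current algebra gives the exact identity

$$
q_\mu{\cal T}^{\mu\nu}=-2(N_d-N_u)v^\nu\;.
$$

Thus the longitudinal part has its free value. In particular, the gauge dependence of the box cancels against that of the vertex just as it does at one loop.

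The general odd tensor obeying this identity is

$$
{\cal T}^{\mu\nu}_{\rm odd}=-\frac2{q^2}\Big\{(N_d-N_u)\left[B^{\mu\nu}+q\cdot v\left(f_1P^{\mu\nu}+f_2\hat v^\mu\hat v^\nu\right)\right]+(N_u+N_d)f_3A^{\mu\nu\sigma}v_\sigma\Big\}\;. \tag{3.8}
$$

Here the $f_i$ are even in $z$, and

$$
P^{\mu\nu}=-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\;,\qquad \hat v^\mu=v^\mu-q^\mu\frac{q\cdot v}{q^2}\;,\qquad B^{\mu\nu}=q^\mu v^\nu+v^\mu q^\nu-q^\mu q^\nu\frac{q\cdot v}{q^2}\;.
$$

Free quarks have $f_1=f_3=1$ and $f_2=0$.

The contractions of $S_{\mu\nu\sigma}v^\sigma$ with $B$, $P$ and $\hat v\hat v$ are $q^2(2-z^2)$, $3\,q\cdot v$ and $-(1-z^2)\,q\cdot v$, respectively. The two $A$ tensors contract to $2q^2(1-z^2)$. Therefore

$$
\Phi=(N_d-N_u)\left\langle2-z^2+3z^2f_1-z^2(1-z^2)f_2\right\rangle_z+2(N_u+N_d)\left\langle(1-z^2)f_3\right\rangle_z\;. \tag{3.9}
$$

For matter made of nucleons of mass $M$, the $f_i$ follow from dispersion relations, as shown in Appendix A.1. With isospin symmetry, the result is

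$$
\boxed{\;
\begin{aligned}
\Phi&=\frac92N_BR_0+\frac52(N_n-N_p)R_1\;,\\
R_0&=\frac49\int_0^1{\rm d}x\,\frac{1+2r}{(1+r)^2}F_3^+\;,\\
R_1&=\frac7{10}+\frac25\int_0^1\frac{{\rm d}x}{(1+r)^2}\left[3F_1^--\frac{(3r+1)(r-1)}{8x}F_2^-\right]\;.
\end{aligned}\;} \tag{3.10}
$$

Here $r=\sqrt{1+4M^2x^2/Q^2}$, $F_3^+=(F_3^{\nu p}+F_3^{\bar\nu p})/2$ and $F_{1,2}^-=F_{1,2}^{\bar\nu p}-F_{1,2}^{\nu p}$. Elastic contributions are included, and free quarks have $R_0=R_1=1$. Only $R_1$ relies on the chiral limit, and it drops out in isoscalar matter.

### 3.4 QCD Corrections

At large $Q^2$, the operator product expansion of ${\cal T}_{\rm odd}$ begins with the quark currents. Their averages are exactly $N_qv^\mu$, for nuclei as well as for nucleons. The leading term is thus linear in $v$, which forces $f_2=0$ and makes $f_1$ and $f_3$ independent of $z$. Dimension-four operators contribute only to the even part, so the corrections are ${\cal O}(1/Q^2)$.

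Setting $r=1$ in Eq. (A.2) identifies $f_1$ with the coefficient $C_1$ of the unpolarized Bjorken sum rule. Likewise, $f_3$ is the coefficient $C_3$ of the Gross-Llewellyn Smith sum rule. Hence

$$
R_0=C_3+{\cal O}(1/Q^2)\;,\qquad R_1=\frac{7+3C_1}{10}+{\cal O}(1/Q^2)\;. \tag{3.11}
$$

With $a=\alpha_s(Q)/\pi$ and $\delta_i=1-C_i$, the known $\overline{\rm MS}$ series are [15, 16]

$$
\begin{aligned}
\delta_1&=\frac23a+\left(\frac{23}6-\frac{8n_f}{27}\right)a^2+\left(36.155-6.331n_f+0.1595n_f^2\right)a^3\;,\\
\delta_3&=a+\left(\frac{55}{12}-\frac{n_f}3\right)a^2+\left(41.440-7.607n_f+0.1775n_f^2-0.413n_d\right)a^3\;.
\end{aligned} \tag{3.12}
$$

In the singlet term, $n_d=4$ counts the flavors in complete light doublets.

The two-loop generalization of Eq. (1.2) follows at once:

$$
\Omega=6N_B(L-1)+2N_n-\frac{\alpha_s}{\pi}(L-1)\left(4N_p+5N_n\right)\;. \tag{3.13}
$$

Since $\alpha_sL$ is not small, we keep the running coupling under the integral in Sec. 5. This resums the logarithms.

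The lepton-mass-independent term of Eq. (3.5) is the $WW$-box part of $\rho_p$ and $\rho_n$. Its weight is symmetric in $\ln(Q^2/m_W^2)$, so through second order the $C_i$ may be evaluated at $Q=m_W$:

$$
\rho_p^{WW}=\kappa\left(6-4a-11.4a^2\right)\;,\qquad\rho_n^{WW}=\kappa\left(7-5a-14.9a^2\right)\;, \tag{3.14}
$$

where $\kappa=\sqrt2G_\mu m_W^2/(4\pi^2)$. The linear terms correspond to factors $1-a/2$ for the direct box and $1+a$ for the crossed box, in agreement with Ref. [11]. The QCD terms in Eq. (3.14) lower $\rho_p$ and $\rho_n$ by about $5\times10^{-4}$.

## 4 The Charged-current Potential

For ordinary matter, Eq. (2.4) gives

$$
{\cal V}_{\rm CC}\equiv{\cal V}_e-{\cal V}_\mu=\sqrt2G_\mu N_e=1.6495\times10^{-5}~{\rm GeV}^{-2}\,N_e \tag{4.1}
$$

at every loop order. This extends the one-loop cancellation of Ref. [4] to all orders and to interacting media. It also promotes the relation between couplings in Ref. [5] to an exact statement about the potential.

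The proof of Eq. (4.1) needs only the ${\rm SU}(2)$ symmetry between $e$ and $\mu$, so $m_\tau$ does not enter the power corrections. These are controlled by $m_\mu^2/m_W^2$ and by the energy-dependent terms of Ref. [8]. They are of order $10^{-6}$ for energies up to about a GeV.

Ref. [2] normalizes the potential to $\pi\alpha/(m_W^2\sin^2\theta_{\rm w})$. Define $\Delta r$ by $\sqrt2G_\mu=\pi\alpha(1+\Delta r)/(m_W^2\sin^2\theta_{\rm w})$. The relative correction in that normalization must then obey

$$
\Delta c^e_{\rm V,CC}=\Delta r\;. \tag{4.2}
$$

For the masses used there, this equals 3.7%, whereas 5.8% was reported. The residual 2% used in Ref. [3] is therefore not a physical effect.

We have not traced the difference diagram by diagram. We note only that the CC box in Ref. [2] contributes a term $(\alpha/4\pi)\ln(m_e^2/m_W^2)$, of magnitude 1.4%. No such logarithm can survive in Eq. (4.1).

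## 5 Numerical Results

We use the following inputs:

- $G_\mu=1.16638\times10^{-5}~{\rm GeV}^{-2}$ and $m_W=80.377$ GeV;
- $m_\tau=1.777$ GeV and $m_\mu=105.66$ MeV, so that $L=7.624$ for the tau;
- $\alpha_s(m_Z)=0.118$, with the bottom threshold at $m_b=4.18$ GeV.

We split the integral in Eq. (3.7) at $Q_0^2=2~{\rm GeV}^2$. Renormalization-group running gives $a=0.1156$, $0.0716$ and $0.0383$ at $Q_0$, $m_b$ and $m_W$, respectively.

**Short distances.** Appendix A.2 writes $\int_{Q_0^2}^\infty{\rm d}Q^2\,w\,\delta_i$ as $I_1+I_2-I_3$, in a form that can be evaluated by hand. The values are given in Table 1. The $a^3$ term of $\delta_3$ contributes about $0.02$, which we take as the perturbative error.

| | $I_1$ | $I_2$ | $I_3$ | $I_1+I_2-I_3$ |
|---|---|---|---|---|
| $\delta_3$ | 0.636 | −0.050 | 0.117 | 0.469 |
| $\delta_1$ | 0.454 | −0.035 | 0.085 | 0.334 |

*Table 1: The perturbative integrals through ${\cal O}(\alpha_s^3)$.*

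**Charm mass.** At leading order, the $d\to c$ part of Eq. (3.6) is multiplied by $Q^2/(Q^2+m_c^2)$. Above $Q_0$, this changes $\Omega(m_\tau)$ by

$$
-4N_d|V_{cd}|^2\frac{m_c^2}{m_\tau^2-m_c^2}\ln\frac{Q_0^2+m_\tau^2}{Q_0^2+m_c^2}\approx-0.096\,N_d\;,
$$

for $m_c=1.5$ GeV and $|V_{cd}|^2=0.05$.

**Long distances.** The region below $Q_0$ has weight $\ln(1+Q_0^2/m_\tau^2)=0.491$, compared with $6.624$ for the full range. Let $\overline R_i$ be the average of $R_i$ over this region with weight $w$. Collecting all terms,

$$
\boxed{\;\Omega(m_\tau)=37.8\,N_p+39.2\,N_n-2.21\left(1-\overline R_0\right)N_B-1.23\left(1-\overline R_1\right)(N_n-N_p)\;.} \tag{5.1}
$$

The free-quark value is $39.7N_p+41.7N_n$.

We do not calculate the $\overline R_i$. Only $\overline R_0$ is needed for isoscalar matter, and $3R_0$ is the Nachtmann moment whose data are compiled in Ref. [10]. The function $R_0$ vanishes at $Q^2=0$, and is dominated by the elastic and $\Delta(1232)$ contributions at low $Q^2$. It joins the perturbative curve, which equals $0.82$ at $Q_0$.

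We adopt $\overline R_0=0.7\pm0.3$ as an estimate, with the range meant to cover nuclear effects as well. We also assign three further uncertainties or approximations:

- Above $Q_0$ we allow a twist-four term $\pm0.2~{\rm GeV}^2/Q^2$ in $R_0$, about twice the estimate of Ref. [17].
- For uncalculated electroweak and top-quark corrections we allow 2%, the size of $\alpha L/\pi$.
- The small muon term is evaluated with free quarks.

| Contribution | Value |
|---|---|
| Free quarks | $40.74$ |
| Perturbative QCD above $Q_0$ | $-2.11\pm0.09$ |
| Charm mass | $-0.14$ |
| Region below $Q_0$ (estimate) | $-0.66\pm0.66$ |
| Twist four (estimate) | $\pm0.27$ |
| Muon term | $-0.26$ |
| Higher electroweak orders (estimate) | $\pm0.75$ |
| Total | $37.6\pm1.0$ |

*Table 2: ${\cal V}_\tau-{\cal V}_\mu$ for $N_p=N_n$, in units of $G_\mu^2m_\tau^2N_B/(4\pi^2)$. Errors are added in quadrature.*

From Table 2 we obtain

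$$
\epsilon_{\mu\tau}\equiv\frac{{\cal V}_\tau-{\cal V}_\mu}{{\cal V}_{\rm CC}}=(4.96\pm0.14)\times10^{-5}\;. \tag{5.2}
$$

With the same inputs, free quarks give $5.34\times10^{-5}$. Strong interactions thus reduce the splitting by $(7.2\pm1.8)\%$, of which 5.2% is the perturbative contribution above $Q_0$. The value $5.19\times10^{-5}$ in Ref. [2] is the free-quark result with $\alpha=1/137$ used in place of $G_\mu$ and the muon term omitted.

## 6 Results in Terms of Cross Sections

The isoscalar box can be obtained by a second route, which checks its sign, normalization, kernel and lepton-mass dependence. For an isoscalar target, with Cabibbo mixing neglected, only $F_3$ contributes to $\Delta\sigma=\sigma_\nu-\sigma_{\bar\nu}$. The CC cross section per nucleon with a massive lepton [18] gives

$$
\frac{{\rm d}^2\Delta\sigma}{{\rm d}x\,{\rm d}Q^2}=\frac{G_\mu^2D^2}{\pi}\,y\left[1-\frac y2\left(1+\frac{m^2}{Q^2}\right)\right]F_3^+\;,\qquad y=\frac{Q^2}{2MEx}\;. \tag{6.1}
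$$

At fixed $x$ and $Q^2$, we have ${\rm d}E/E=-{\rm d}y/y$. The lepton mass-shell condition restricts $y$ to

$$
0<y<\frac{2Q^2}{(Q^2+m^2)(1+r)}\;.
$$

The integral over $y$ is elementary and yields

$$
\int_0^\infty\frac{{\rm d}E}E\,\Delta\sigma=\frac{G_\mu^2}\pi\int_0^\infty{\rm d}Q^2\,\frac{Q^2D^2}{Q^2+m^2}\int_0^1{\rm d}x\,\frac{1+2r}{(1+r)^2}F_3^+\;. \tag{6.2}
$$

The unsubtracted Kramers-Kronig relation assigns to these cross sections the potential $-(N_B/2\pi)\int{\rm d}E\,\Delta\sigma/E$. By Eq. (6.2), this is exactly the isoscalar part of Eqs. (3.5) and (3.10).

Adding the vertex and electron terms, we arrive at a sum rule for isoscalar matter:

$$
{\cal V}_\tau-{\cal V}_\mu=\frac{G_\mu^2N_B}{8\pi^2}\left[m_\tau^2(3L_\tau-1)-m_\mu^2(3L_\mu-1)\right]-\frac{N_B}{2\pi}\int_0^\infty\frac{{\rm d}E}E\left(\Delta\sigma_\tau-\Delta\sigma_\mu\right)\;, \tag{6.3}
$$

where $L_\alpha=\ln(m_W^2/m_\alpha^2)$. This fixes the subtraction constant in the dispersion relation of Ref. [8] in terms of physical cross sections.

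## 7 Summary

We have determined the form of the MSW potential to all orders in the SM couplings at leading power. The CC potential is $\sqrt2G_\mu N_e$, so oscillation analyses that use $G_\mu$ should apply no loop correction to it. The NC potential depends on two weak-scale constants and on no hadronic matrix element.

We have also obtained the $\nu_\tau$–$\nu_\mu$ splitting to all orders in QCD and evaluated its short-distance part through ${\cal O}(\alpha_s^3)$. The result is about 7% below the free-quark value.

Two inputs to Eq. (5.2) remain estimates: the nonperturbative contributions to $R_0$ and the two-loop electroweak corrections. The first could be obtained from data through Eq. (3.10) or from lattice QCD through Eq. (3.5). The two-loop electroweak terms in $\rho_n$ and $\rho_p$ have not been calculated here either. None of these affects Eqs. (2.4) and (4.1).

## Appendix A Details of the Calculation

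### A.1 Dispersion Relations

For nucleons of density $N$ and momentum $p=Mv$, we have ${\cal T}=NT/(2M)$. The absorptive part of the forward amplitude $T$ is $2\pi W$, where

$$
W^{\mu\nu}=P^{\mu\nu}F_1+\hat v^\mu\hat v^\nu\frac{M}{\omega}F_2+A^{\mu\nu\sigma}v_\sigma\frac{F_3}{2\omega}\;,\qquad\omega=q\cdot v\;.
$$

In this convention the parton model gives $F_3^\nu=2(d-\bar u)$.

Let $t$ be the coefficient in ${\cal T}$ of one of the three tensors, and let $h$ be the corresponding coefficient in $W$. Crossing exchanges $\nu$ with $\bar\nu$ and $\omega$ with $-\omega$. At fixed $Q^2$, the parts of $t$ that are odd and even in $\omega$ are then

$$
t_{\rm odd}=\frac NM\int{\rm d}\omega'\,\frac{\omega\,(h^\nu-h^{\bar\nu})}{\omega'^2-\omega^2}\;,\qquad t_{\rm even}=\frac NM\int{\rm d}\omega'\,\frac{\omega'(h^\nu+h^{\bar\nu})}{\omega'^2-\omega^2}\;. \tag{A.1}
$$

We need the odd parts for $P$ and $\hat v\hat v$, and the even part for $A$, which is itself odd in $q$. The Pomeron does not contribute to these combinations. We assume that they need no subtractions, as in the usual derivation of the sum rules. This assumption is not needed for Eq. (3.7) or for the short-distance expansion.

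Put $\omega'=Q^2/(2Mx)$ and $\omega={\rm i}Qz$. Then

$$
\frac{|{\rm d}\omega'|}{\omega'^2-\omega^2}=\frac{2M}{Q^2}\frac{{\rm d}x}{k}\;,\qquad k\equiv1+(r^2-1)z^2\;.
$$

Comparison with Eq. (3.8) gives

$$
f_1=\int_0^1\frac{{\rm d}x}{k}F_1^-\;,\qquad f_2=\int_0^1\frac{{\rm d}x}k\,\frac{r^2-1}{2x}F_2^-\;,\qquad f_3=\frac13\int_0^1\frac{{\rm d}x}kF_3^+\;. \tag{A.2}
$$

The basic angular average is $\langle1/k\rangle_z=2/(1+r)$. Using $(r^2-1)z^2=k-1$, we obtain

$$
\left\langle\frac{z^2}k\right\rangle_z=\frac1{(1+r)^2}\;,\qquad\left\langle\frac{1-z^2}k\right\rangle_z=\frac{1+2r}{(1+r)^2}\;,
$$

$$
(r^2-1)\left\langle\frac{z^2(1-z^2)}k\right\rangle_z=\frac{(3r+1)(r-1)}{4(1+r)^2}\;.
$$

Inserting these into Eq. (3.9), with $N_u+N_d=3N_B$ and $N_d-N_u=N_n-N_p$, yields Eq. (3.10).

### A.2 Integrals over the Running Coupling

Write $\delta=c_1a+c_2a^2+c_3a^3$ and ${\rm d}a/{\rm d}\ln Q^2=-\beta_0a^2(1+b_1a+b_2a^2)$. The constants $(\beta_0,b_1,b_2)$ are $(25/12,\,1.540,\,3.048)$ for $n_f=4$ and $(23/12,\,1.261,\,1.475)$ for $n_f=5$. We decompose

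$$
Q^2w=\theta(m_W-Q)+\left[D^2-\theta(m_W-Q)\right]-\frac{m_\tau^2D^2}{Q^2+m_\tau^2}\;,
$$

and integrate against $\delta\,{\rm d}\ln Q^2$ above $Q_0$. The three terms give $I_1$, $I_2$ and $-I_3$.

For $I_1$ we change the variable to $a$. Each interval of fixed $n_f$, with $a=a_1$ at its lower end and $a=a_2$ at its upper end, contributes

$$
\frac1{\beta_0}\left\{c_1\ln\frac{a_1}{a_2}+(c_2-b_1c_1)(a_1-a_2)+\frac12\left[c_3-b_1c_2+(b_1^2-b_2)c_1\right](a_1^2-a_2^2)\right\}\;. \tag{A.3}
$$

The two intervals give $0.279+0.357$ for $\delta_3$ and $0.205+0.249$ for $\delta_1$.

For $I_2$, set $s=\ln(Q^2/m_W^2)$. Then $D=1/(1+e^s)$ and $D^2=D+{\rm d}D/{\rm d}s$. Expanding $\delta$ around $s=0$ gives

$$
I_2=\left[-\delta+\frac{\pi^2}6\left(\frac{{\rm d}\delta}{{\rm d}s}-\frac{{\rm d}^2\delta}{{\rm d}s^2}\right)\right]_{s=0}+{\cal O}(a^4)\;. \tag{A.4}
$$

In $I_3$ we may set $D=1$. With $u=\ln(1+m_\tau^2/Q^2)$, it becomes $I_3=\int_0^{u_0}\delta\,{\rm d}u$, where $u_0=0.947$. Table 1 uses the three-point Gauss-Laguerre rule in $\ln(u_0/u)$. Its weights are $0.711$, $0.279$ and $0.010$, at nodes where $a=0.0983$, $0.0657$ and $0.0425$.

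## References

[1] L. Wolfenstein, Phys. Rev. D 17 (1978) 2369; S. P. Mikheyev and A. Yu. Smirnov, Sov. J. Nucl. Phys. 42 (1985) 913.

[2] J. Huang and S. Zhou, Phys. Rev. D 108 (2023) 093010, arXiv:2307.04685.

[3] J. Huang, T. Ohlsson, S. Vihonen and S. Zhou, Phys. Rev. D 111 (2025) 116024, arXiv:2504.15998; see also arXiv:2510.04841.

[4] F. J. Botella, C. S. Lim and W. J. Marciano, Phys. Rev. D 35 (1987) 896.

[5] R. J. Hill and O. Tomalak, Phys. Lett. B 805 (2020) 135466, arXiv:1911.01493.

[6] A. Mirizzi, S. Pozzorini, G. G. Raffelt and P. D. Serpico, JHEP 10 (2009) 020, arXiv:0907.3674.

[7] A. S. Dighe and A. Yu. Smirnov, Phys. Rev. D 62 (2000) 033007; A. Esteban-Pretel, S. Pastor, R. Tomàs, G. G. Raffelt and G. Sigl, Phys. Rev. D 77 (2008) 065024.

[8] D. F. G. Fiorillo and G. G. Raffelt, arXiv:2612.17529.

[9] A. Sirlin, Rev. Mod. Phys. 50 (1978) 573; W. J. Marciano and A. Sirlin, Phys. Rev. Lett. 96 (2006) 032002.

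[10] C.-Y. Seng, M. Gorchtein, H. H. Patel and M. J. Ramsey-Musolf, Phys. Rev. Lett. 121 (2018) 241804, arXiv:1807.10197; C.-Y. Seng, M. Gorchtein and M. J. Ramsey-Musolf, Phys. Rev. D 100 (2019) 013001, arXiv:1812.03352.

[11] J. Erler, A. Kurylov and M. J. Ramsey-Musolf, Phys. Rev. D 68 (2003) 016006; J. Erler and S. Su, Prog. Part. Nucl. Phys. 71 (2013) 119, arXiv:1303.5522.

[12] E. E. Jenkins, A. V. Manohar and P. Stoffer, JHEP 03 (2018) 016.

[13] T. van Ritbergen and R. G. Stuart, Nucl. Phys. B 564 (2000) 343.

[14] J. C. Collins, A. V. Manohar and M. B. Wise, Phys. Rev. D 73 (2006) 105019.

[15] S. A. Larin, F. V. Tkachov and J. A. M. Vermaseren, Phys. Rev. Lett. 66 (1991) 862.

[16] S. A. Larin and J. A. M. Vermaseren, Phys. Lett. B 259 (1991) 345; P. A. Baikov, K. G. Chetyrkin, J. H. Kühn and J. Rittinger, arXiv:1206.1288.

[17] V. M. Braun and A. V. Kolesnichenko, Nucl. Phys. B 283 (1987) 723.

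[18] S. Kretzer and M. H. Reno, Phys. Rev. D 66 (2002) 113007.
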